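\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{con}[cor]{Control}
\newtheorem{thm}[cor]{Theorem}
\numberwithin{cor}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A Short Proof of the Convergence of Exit Laws]{A Short Proof of the Convergence of Exit Laws for Isotropic Diffusions in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Fehrman on small, isotropic, finite range random perturbations of Brownian motion in dimension at least three: almost surely, the smoothed exit law from a large domain converges to harmonic measure, uniformly in the starting point and at an algebraic rate. Like the original proof, it starts from the parabolic estimates of Sznitman and Zeitouni. The coupling with Brownian motion and the discrete stopping times of the original are replaced by one pathwise identity, which turns these estimates, at a single scale, into an approximate Dynkin formula.
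\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The aim of this paper is to show, by a short argument, that in dimension $d\geq 3$ the diffusion in random environment with generator
\begin{equation}\label{intro_generator}
\frac{1}{2}\sum_{i,j=1}^da_{ij}(x,\omega)\frac{\partial^2}{\partial x_i\partial x_j}+\sum_{i=1}^db_i(x,\omega)\frac{\partial}{\partial x_i}
\end{equation}
leaves a large domain with asymptotically the same law as Brownian motion. The model is that of Sznitman and Zeitouni \cite{SZ}. The coefficients $A=(a_{ij})$ and $b=(b_i)$ are stationary, isotropic in law, of finite range of dependence, and uniformly close to $I$ and $0$. The exact hypotheses, which are in force throughout, are (\ref{steady}) and (\ref{constants}) below.

For a bounded domain $U\subset\mathbb{R}^d$ and $f\in C(\partial U)$, the exit law from $U/\epsilon$, tested against $f(\epsilon\,\cdot)$, is encoded by the solution of
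\begin{equation}\label{intro_eq}
\left\{\begin{array}{ll} \frac{1}{2}\tr(A(\frac{x}{\epsilon},\omega)D^2u^\epsilon)+\frac{1}{\epsilon}b(\frac{x}{\epsilon},\omega)\cdot Du^\epsilon=0 & \textrm{in}\;\;U, \\ u^\epsilon=f & \textrm{on}\;\;\partial U.\end{array}\right.
\end{equation}
Its Brownian counterpart is the solution of
\begin{equation}\label{intro_hom}
\left\{\begin{array}{ll} \Delta\overline{u}=0 & \textrm{in}\;\;U, \\ \overline{u}=f & \textrm{on}\;\;\partial U.\end{array}\right.
\end{equation}
The following theorem is due to Fehrman \cite[Theorem~1.1]{F2}.

\begin{thm}\label{intro_main}
There is an event $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$, every bounded domain $U$ satisfying an exterior ball condition and every $f\in C(\partial U)$,
$$\lim_{\epsilon\rightarrow 0}\norm{u^\epsilon-\overline{u}}_{L^\infty(\overline{U})}=0.$$
\end{thm}

The proof takes from \cite{SZ} two estimates for the diffusion on the whole space over one time step, whose length $h$ after rescaling is a small power of $\epsilon$. They are the estimates on which \cite{F2} is also built, and they involve neither a domain nor an exit time. The difficulty is that they describe the law of the process only at the end of the step. The exit can occur at any time within a step, and the drift in (\ref{intro_eq}) is of order $\frac{1}{\epsilon}$.

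This difficulty is removed by the identity, valid for every path and every $\theta\geq 0$,
\begin{equation}\label{intro_identity}
\int_0^\theta\big(\phi(X_{t+h})-\phi(X_t)\big)\,dt=\int_0^h\big(\phi(X_{\theta+t})-\phi(X_t)\big)\,dt.
\end{equation}
Let $\theta$ be the exit time, divide by $h$ and take expectations. The left side involves only steps of length exactly $h$ started inside $U$, so that its integrand is nearly a multiple of $\Delta\phi(X_t)$. The right side is nearly the expectation of $\phi(X_\theta)-\phi(X_0)$. The result is Dynkin's formula for the Laplacian, up to a small error. Applied to $\abs{x}^2$ it bounds the mean exit time, and applied to a harmonic function which is close to $f$ on $\partial U$ it proves Theorem \ref{intro_main}.

The same computation gives a rate. Let $\sigma_f$ be a nondecreasing modulus of continuity for $f$ on $\partial U$, and let $\beta\in(0,\frac12]$ be the H\"older exponent fixed in (\ref{exponents}).

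\begin{thm}\label{intro_rate}
Let $c=\frac{\beta}{224}$ and let $U$ be as in Theorem \ref{intro_main}. There is a deterministic $C>0$ such that, for every $\omega\in\Omega_0$, all $\epsilon>0$ sufficiently small depending on $\omega$ and $U$, and every $f\in C(\partial U)$,
$$\norm{u^\epsilon-\overline{u}}_{L^\infty(\overline{U})}\leq C\norm{f}_{L^\infty(\partial U)}\epsilon^{c}+2\sigma_f(\epsilon^{c}).$$
\end{thm}

This contains both quantitative statements \cite[Theorems~1.2 and 1.3]{F2}, which assume respectively that $\sigma_f$ is a modulus for an extension of $f$ to $\mathbb{R}^d$ and that $U$ is smooth.

Diffusive behavior in small isotropic environments was established for random walks by Bricmont and Kupiainen \cite{BK} and for diffusions in \cite{SZ}. Exit laws of the random walks from large balls were obtained, through separate renormalization schemes, by Bolthausen and Zeitouni \cite{BZ} and Baur and Bolthausen \cite{BB}. The closest work is \cite{F2}. The proof there combines a tail bound for the exit time, a Kantorovich--Rubinstein coupling of the sampled diffusion with a Gaussian walk, bounds for Brownian exit times near the boundary, and a comparison of discrete and continuous stopping times across several scales. The sequel \cite{F3}, which adds a source term to (\ref{intro_eq}), also proceeds by coupling. None of these four steps is needed here, and no result of \cite{F2,F3} is used.

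The tools are classical. The expectation of (\ref{intro_identity}) is a stopped form of the fact that the time average of a semigroup maps into the domain of its generator, see Ethier and Kurtz \cite[Proposition~1.1.5]{EK}. The use of such averages as corrected test functions goes back to Kurtz \cite{Kurtz}, see also \cite[Section~4.8]{EK}, and is related to the perturbed test function method of Evans \cite{Evans}. Approximation of the Dirichlet problem from slightly larger domains goes back to Keldysh \cite{Keldysh}. Enlarged domains, radial barriers and the Borel--Cantelli argument of Section \ref{inductive} appear in \cite{F2} as well. The contribution of this paper is the observation that time averaging carries the estimates of \cite{SZ} directly to the exit time.

Section \ref{preliminaries} fixes the notation and hypotheses, and Section \ref{inductive} states and rescales the estimates of \cite{SZ}. The approximate Dynkin formula is proven in Section \ref{dynkin}, Theorem \ref{intro_main} in Section \ref{main} and Theorem \ref{intro_rate} in Section \ref{section_rate}.

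\section{Preliminaries}\label{preliminaries}

\subsection{Notation}

The open ball of radius $r$ about $x$ is $B_r(x)$, and $[r]$ is the integer part of $r$. The space $C^3_b$ consists of the functions $\phi\in C^3(\mathbb{R}^d)$ for which
$$\norm{\phi}_{C^3}=\max_{0\leq k\leq 3}\norm{D^k\phi}_{L^\infty(\mathbb{R}^d)}<\infty.$$
For boundary data, $\norm{f}$ abbreviates $\norm{f}_{L^\infty(\partial U)}$. The coordinate process on $C([0,\infty);\mathbb{R}^d)$ is $X_t$, and $X_t^*=\sup_{s\leq t}\abs{X_s-X_0}$. Constants $C$ may vary between lines, and depend only on $d$, on the ellipticity constant $\nu$ and, from Section \ref{dynkin} onward, on $U$.

\subsection{The Random Environment}

Let $d\geq 3$, and let $(\Omega,\mathcal{F},\mathbb{P})$ carry an ergodic group $\{\tau_y\}_{y\in\mathbb{R}^d}$ of measure-preserving maps. The symmetric matrix $A$ and the vector $b$ are jointly measurable and satisfy the following conditions.
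\begin{enumerate}
\item[(i)] $(A,b)(x+y,\omega)=(A,b)(x,\tau_y\omega)$ for all $x$, $y$ and $\omega$.
\item[(ii)] $A$ and $b$ are bounded and Lipschitz in $x$, uniformly in $\omega$, and $\frac{1}{\nu}I\leq A\leq\nu I$ for some $\nu>1$.
\item[(iii)] For some $R>0$, the restrictions of $(A,b)$ to any two sets at distance at least $R$ are independent.
\item[(iv)] For each orthogonal map $r$ preserving the coordinate axes, the fields $(A(r\,\cdot),b(r\,\cdot))$ and $(rAr^t,rb)$ are equal in law.
\item[(v)] $\abs{A-I}\leq\eta_0$ and $\abs{b}\leq\eta_0$ everywhere, where $\eta_0>0$ is fixed in (\ref{constants}).
\end{enumerate}
These are referred to together:
\begin{equation}\label{steady}
d\geq 3\;\;\textrm{and conditions (i)--(v) hold.}
\end{equation}
The hypothesis on the domain is that $U$ is bounded and open and that, for some $r_0>0$,
\begin{equation}\label{exterior}
\textrm{each}\;x\in\partial U\;\textrm{lies on the boundary of a ball of radius}\;r_0\;\textrm{disjoint from}\;U.
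\end{equation}

\subsection{A Remark on the Representation of Solutions}

By (ii), the martingale problem for (\ref{intro_generator}) is well posed, and its solutions $P_{x,\omega}$, with expectations $E_{x,\omega}$, form a strong Markov family, see Stroock and Varadhan \cite[Chapters~6 and 7]{SV}. Suppressing $\omega$, write $P^\epsilon_x$ for the law of $(\epsilon X_{t/\epsilon^2})_{t\geq 0}$ under $P_{x/\epsilon,\omega}$, write $E^\epsilon_x$ for its expectation, and set
$$R^\epsilon_t\phi(x)=E^\epsilon_x(\phi(X_t))\;\;\textrm{and}\;\;\tau=\inf\left\{\;t\geq 0\;|\;X_t\notin U\;\right\}.$$
Under (\ref{exterior}), problems (\ref{intro_eq}) and (\ref{intro_hom}) have unique solutions in $C^2(U)\cap C(\overline{U})$, see Gilbarg and Trudinger \cite[Theorem~6.13]{GT}, and It\^o's formula gives
\begin{equation}\label{representation}
u^\epsilon(x)=E^\epsilon_x(f(X_\tau))\;\;\textrm{for}\;\;x\in\overline{U}.
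\end{equation}

\section{The Estimates of Sznitman and Zeitouni and Their Rescaling}\label{inductive}

This section records the input from \cite{SZ} and restates it for the rescaled process. Fix
\begin{equation}\label{exponents}
\beta\in\left(0,\tfrac12\right],\;\;a\in\left(0,\tfrac{\beta}{1000d}\right]\;\;\textrm{and}\;\;\delta=\tfrac{5}{32}\beta.
\end{equation}
Given a large multiple $L_0$ of five and a constant $c_0>0$, define
$$L_{n+1}=5\left[\frac{L_n^a}{5}\right]L_n,\;\;\kappa_n=\exp(c_0(\log\log L_n)^2)\;\;\textrm{and}\;\;D_n=\kappa_nL_n.$$
Thus $5L_n\leq L_{n+1}\leq L_n^{1+a}$, and $\kappa_n$ grows more slowly than any power of $L_n$. The H\"older norm at scale $L_n$ is
$$\abs{g}_n=\norm{g}_{L^\infty(\mathbb{R}^d)}+L_n^\beta\sup_{x\neq y}\frac{\abs{g(x)-g(y)}}{\abs{x-y}^\beta}.$$
Let $Z$ be a standard Gaussian vector in $\mathbb{R}^d$. Given numbers $\alpha_n>0$, each of the next two statements may hold or fail for a triple $(y,\omega,n)$.

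\begin{con}\label{Holder}
For every $g$ with $\abs{g}_n<\infty$,
$$\abs{E_{y,\omega}(g(X_{L_n^2}))-E(g(y+\sqrt{\alpha_n}L_nZ))}\leq L_n^{-\delta}\abs{g}_n.$$
\end{con}

\begin{con}\label{localization}
For every $\lambda\geq D_n$,
$$P_{y,\omega}(X^*_{L_n^2}\geq\lambda)\leq\exp(-\lambda/D_n).$$
\end{con}

The following is contained in \cite{SZ}, see Theorem~1.1, Proposition~5.7 and Section~6 there. Summaries appear in \cite[Section~2]{F1} and \cite[Section~3]{F2}.

\begin{thm}[Sznitman and Zeitouni]\label{induction}
There are $L_0$, $c_0$ and $\eta_0>0$ for which (\ref{steady}) implies the following. There exist deterministic $\alpha_n\in[\frac{1}{2\nu},2\nu]$, converging to a limit $\overline{\alpha}$, such that, for every $n\geq 0$ and $z\in L_n\mathbb{Z}^d$, outside an event of probability at most $L_n^{-100d}$, Controls \ref{Holder} and \ref{localization} hold at every $y$ with $\abs{y-z}\leq 30\sqrt{d}L_n$.
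\end{thm}

The result in \cite{SZ} is stronger. It bounds the whole norm $\abs{\cdot}_n$ of the difference in Control \ref{Holder}, multiplied by a cutoff equal to one on this ball, and it has a larger exponent in place of $100d$. From now on,
\begin{equation}\label{constants}
L_0,\;c_0\;\textrm{and}\;\eta_0\;\textrm{are those of Theorem \ref{induction}.}
\end{equation}

At most $CL_n^d$ points $z\in L_n\mathbb{Z}^d$ satisfy $\abs{z}\leq 2L_n^2$, and $\sum_nL_n^{d-100d}<\infty$. By the Borel--Cantelli lemma there is therefore an event $\Omega_0$ of probability one on which,
\begin{equation}\label{event}
\textrm{for all large}\;n,\;\textrm{Controls \ref{Holder} and \ref{localization} hold at every}\;y\;\textrm{with}\;\abs{y}\leq L_n^2.
\end{equation}
This event involves neither $U$ nor $f$, and the rest of the paper concerns a fixed $\omega\in\Omega_0$.

One scale is used for each $\epsilon$. Let $n=n(\epsilon)$ be the largest integer with $L_n^{1+\delta/4}\leq\frac{1}{\epsilon}$, and set
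$$h=(\epsilon L_n)^2\;\;\textrm{and}\;\;\gamma=\frac{\delta}{5}=\frac{\beta}{32}.$$

\begin{prop}\label{step}
Assume (\ref{steady}) and (\ref{constants}), and let $\omega\in\Omega_0$. For all $\epsilon>0$ sufficiently small depending on $\omega$, all $\abs{x}\leq\epsilon^{-1/2}$ and all $\phi\in C^3_b$,
\begin{equation}\label{step_1}
\sup_{0\leq t\leq h}\abs{R^\epsilon_t\phi(x)-\phi(x)}\leq C\epsilon^\gamma\norm{\phi}_{C^3}
\end{equation}
and
\begin{equation}\label{step_2}
\left|\frac{R^\epsilon_h\phi(x)-\phi(x)}{h}-\frac{\alpha_n}{2}\Delta\phi(x)\right|\leq C\epsilon^\gamma\norm{\phi}_{C^3}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{exponents}), $\delta\leq\frac{1}{10}$ and $a\leq\frac{\delta}{100}$, so that $(1+a)(1+\frac{\delta}{4})\leq 1+\frac{\delta}{3}$. The maximality of $n$ then gives $L_n^{1+\delta/4}\leq\frac{1}{\epsilon}\leq L_n^{1+\delta/3}$. Hence, for small $\epsilon$, the length $\rho=\epsilon L_n$ satisfies
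\begin{equation}\label{step_3}
L_n^{-\delta}\leq\rho^3\;\;\textrm{and}\;\;\rho\leq\kappa_n\rho\leq\kappa_nL_n^{-\delta/4}\leq L_n^{-(1+\delta/3)\delta/5}\leq\epsilon^\gamma.
\end{equation}
Moreover, $y=x/\epsilon$ satisfies $\abs{y}\leq\epsilon^{-3/2}\leq L_n^2$, so both controls hold at $y$ by (\ref{event}).

Integrating Control \ref{localization} gives $E_{y,\omega}(X^*_{L_n^2})\leq 2D_n$, that is, $E^\epsilon_x(X_h^*)\leq 2\kappa_n\rho\leq 2\epsilon^\gamma$. This proves (\ref{step_1}).

Next, since $\rho\leq 1$, the function $g=\phi(\epsilon\,\cdot)$ satisfies $\abs{g}_n\leq 3\norm{\phi}_{C^3}$. Control \ref{Holder}, the first inequality of (\ref{step_3}) and Taylor's formula yield
$$R^\epsilon_h\phi(x)=E(\phi(x+\sqrt{\alpha_n}\rho Z))+O(\rho^3\norm{\phi}_{C^3})=\phi(x)+\frac{\alpha_n}{2}\rho^2\Delta\phi(x)+O(\rho^3\norm{\phi}_{C^3}),$$
with implied constants depending on $d$ and $\nu$. Dividing by $h=\rho^2$ and using $\rho\leq\epsilon^\gamma$ proves (\ref{step_2}).
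\end{proof}

\section{An Approximate Dynkin Formula}\label{dynkin}

This section carries Proposition \ref{step} from one time step to the exit time. No regularity of the boundary is needed.

\begin{prop}\label{dynkin_main}
Assume (\ref{steady}) and (\ref{constants}). Let $\omega\in\Omega_0$ and let $U$ be bounded and open. For all $\epsilon>0$ sufficiently small depending on $\omega$ and $U$, all $x\in\overline{U}$ and all $\phi\in C^3_b$,
$$E^\epsilon_x(\tau)\leq C\;\;\textrm{and}\;\;\left|E^\epsilon_x(\phi(X_\tau))-\phi(x)-\frac{\alpha_n}{2}E^\epsilon_x\Big(\int_0^\tau\Delta\phi(X_t)\,dt\Big)\right|\leq C\epsilon^\gamma\norm{\phi}_{C^3}.$$
\end{prop}

\begin{proof}
Take $\epsilon$ so small that Proposition \ref{step} applies at every point of $\overline{U}$. Fix $N>0$ and let $\theta=\tau\wedge N$. Identity (\ref{intro_identity}) holds because each of its sides equals
$$\int_0^{\theta+h}\phi(X_t)\,dt-\int_0^{\theta}\phi(X_t)\,dt-\int_0^{h}\phi(X_t)\,dt.$$
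Divide it by $h$ and take expectations. On the left use Fubini's theorem and the Markov property at time $t$ on the event $\{t<\theta\}$, and on the right use the strong Markov property at $\theta$. This gives
\begin{equation}\label{dynkin_1}
E^\epsilon_x\Big(\int_0^\theta\frac{R^\epsilon_h\phi-\phi}{h}(X_t)\,dt\Big)=E^\epsilon_x(w(X_\theta))-w(x),\;\;\textrm{where}\;\;w=\frac{1}{h}\int_0^hR^\epsilon_t\phi\,dt.
\end{equation}
Every function in (\ref{dynkin_1}) is evaluated at a point of $\overline{U}$. There, up to errors of size $C\epsilon^\gamma\norm{\phi}_{C^3}$, the function $w$ equals $\phi$ by (\ref{step_1}) and the integrand on the left equals $\frac{\alpha_n}{2}\Delta\phi$ by (\ref{step_2}). Therefore,
\begin{equation}\label{dynkin_2}
\left|E^\epsilon_x(\phi(X_\theta))-\phi(x)-\frac{\alpha_n}{2}E^\epsilon_x\Big(\int_0^\theta\Delta\phi(X_t)\,dt\Big)\right|\leq C\epsilon^\gamma\norm{\phi}_{C^3}(1+E^\epsilon_x(\theta)).
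\end{equation}

Apply (\ref{dynkin_2}) to a fixed smooth, compactly supported function equal to $\abs{y}^2$ near $\overline{U}$. Since $\alpha_n\geq\frac{1}{2\nu}$,
$$\frac{d}{2\nu}E^\epsilon_x(\theta)\leq\max_{y\in\overline{U}}\abs{y}^2+C\epsilon^\gamma(1+E^\epsilon_x(\theta)).$$
As $E^\epsilon_x(\theta)$ is finite, it follows for small $\epsilon$ that $E^\epsilon_x(\theta)\leq C$, uniformly in $N$ and $x$. Letting $N\rightarrow\infty$ gives the first claim by monotone convergence, and then the second by dominated convergence in (\ref{dynkin_2}).
\end{proof}

\section{The Harmonic Approximation and Proof of Theorem \ref{intro_main}}\label{main}

Proposition \ref{dynkin_main} cannot be applied to $\overline{u}$, which need not be smooth up to the boundary. The next proposition supplies a substitute by solving the Dirichlet problem in a slightly larger set. It does not involve the environment.

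\begin{prop}\label{harmonic}
Assume (\ref{exterior}). For every $f\in C(\partial U)$ and $0<s<\min(r_0,1)$, there is a function $\phi\in C^3_b$, harmonic in $U$, with
$$\norm{\phi}_{C^3}\leq Cs^{-6}\norm{f}\;\;\textrm{and}\;\;\norm{\phi-f}_{L^\infty(\partial U)}\leq\sigma_f(6s)+Cs\norm{f}.$$
\end{prop}

\begin{proof}
For $z\in\mathbb{R}^d$, let $F(z)$ be the maximum of $f$ over the points of $\partial U$ nearest to $z$. Then $F$ is upper semicontinuous, hence Borel, and $\abs{F}\leq\norm{f}$. If $x\in\partial U$, each of these nearest points is within $2\abs{z-x}$ of $x$, so
\begin{equation}\label{harmonic_1}
\abs{F(z)-f(x)}\leq\sigma_f(2\abs{z-x}).
\end{equation}

Let $V=\left\{\;z\;|\;d(z,U)<s^2\;\right\}$. For $z\in V$, let $Y_z$ be the point at which a Brownian motion started from $z$ leaves $V$, and set $H(z)=E(F(Y_z))$. Put $H=0$ outside $V$. Then $\abs{H}\leq\norm{f}$, and $H$ is harmonic in $V$ by the strong Markov property. Let $\phi$ be the convolution of $H$ with the standard radial mollifier supported in $B_{s^2}(0)$. Then $\norm{\phi}_{C^3}\leq Cs^{-6}\norm{f}$, and $\phi=H$ on $\overline{U}$ by the mean value property. In particular, $\phi$ is harmonic in $U$.

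Fix $x\in\partial U$. By (\ref{exterior}), there is a ball $B_s(y)$ disjoint from $U$ with $\abs{x-y}=s$. Every $z\in\overline{V}$ then satisfies $\abs{z-y}\geq s-s^2$, so that
$$v(z)=1-\left(\frac{s-s^2}{\abs{z-y}}\right)^{d-2}$$
is harmonic near $\overline{V}$ and nonnegative on $\overline{V}$. If $\abs{z-x}\geq 3s$, then $\abs{z-y}\geq 2s$ and $v(z)\geq\frac12$. Together with (\ref{harmonic_1}), this shows that
$$\abs{F(z)-f(x)}\leq\sigma_f(6s)+4\norm{f}v(z)\;\;\textrm{for all}\;\;z\in\overline{V}.$$
Set $z=Y_x$ and take expectations. Since $E(v(Y_x))=v(x)=1-(1-s)^{d-2}\leq(d-2)s$, the bound for $\abs{\phi(x)-f(x)}$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_main}]
Fix $\omega\in\Omega_0$, let $\epsilon$ be as in Proposition \ref{dynkin_main}, and let $s$ and $\phi$ be as in Proposition \ref{harmonic}. For $x\in\overline{U}$, by (\ref{representation}),
$$u^\epsilon(x)-\overline{u}(x)=E^\epsilon_x((f-\phi)(X_\tau))+\big(E^\epsilon_x(\phi(X_\tau))-\phi(x)\big)+\big(\phi(x)-\overline{u}(x)\big).$$
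The first term is at most $\norm{\phi-f}_{L^\infty(\partial U)}$ in absolute value, and so is the third by the maximum principle. Because $\Delta\phi=0$ in $U$, Proposition \ref{dynkin_main} bounds the second by $C\epsilon^\gamma\norm{\phi}_{C^3}$. Hence
\begin{equation}\label{main_estimate}
\norm{u^\epsilon-\overline{u}}_{L^\infty(\overline{U})}\leq 2\sigma_f(6s)+C\norm{f}(s+\epsilon^\gamma s^{-6}).
\end{equation}
Letting $\epsilon\rightarrow 0$ and then $s\rightarrow 0$ finishes the proof.
\end{proof}

Although it is not needed for the theorems above, the homogenization with a source term proven in \cite[Theorem~1.1]{F3} follows in a few more lines.

\begin{cor}\label{source}
Assume (\ref{steady}), (\ref{exterior}) and (\ref{constants}). For $\omega\in\Omega_0$, $f\in C(\partial U)$ and $g\in C(\overline{U})$, the functions
$$v^\epsilon(x)=E^\epsilon_x\Big(f(X_\tau)-\int_0^\tau g(X_t)\,dt\Big)$$
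converge uniformly on $\overline{U}$, as $\epsilon\rightarrow 0$, to the solution of $\frac{\overline{\alpha}}{2}\Delta\overline{v}=g$ in $U$ with $\overline{v}=f$ on $\partial U$.
\end{cor}

\begin{proof}
The mean exit times are bounded, for Brownian motion and, by Proposition \ref{dynkin_main}, under $P^\epsilon_x$. By uniform approximation it therefore suffices to treat polynomial $g$. Then $g=\frac{\overline{\alpha}}{2}\Delta\phi$ on $\overline{U}$ for some $\phi\in C^3_b$, namely a polynomial multiplied by a cutoff. Proposition \ref{dynkin_main} and $\alpha_n\rightarrow\overline{\alpha}$ give, uniformly on $\overline{U}$,
$$v^\epsilon(x)=\phi(x)+E^\epsilon_x((f-\phi)(X_\tau))+o(1).$$
By Theorem \ref{intro_main}, the right side converges uniformly to the sum of $\phi$ and the harmonic function with boundary values $f-\phi$. This sum is $\overline{v}$.
\end{proof}

\section{The Rate of Convergence}\label{section_rate}

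The rate is obtained by balancing the terms of (\ref{main_estimate}).

\begin{proof}[Proof of Theorem \ref{intro_rate}]
Estimate (\ref{main_estimate}) holds for all $\epsilon$ below a threshold which depends on $\omega$ and $U$ but not on $s$ or $f$. Take $s=\frac16\epsilon^{\gamma/7}$, which is less than $\min(r_0,1)$ for small $\epsilon$. Then $s+\epsilon^\gamma s^{-6}\leq C\epsilon^{\gamma/7}$, and $\frac{\gamma}{7}=\frac{\beta}{224}=c$.
\end{proof}

No attempt has been made to optimize $c$. It nevertheless exceeds the explicit exponents of \cite[Section~8]{F2}, which are at most $\frac{da}{2}\leq\frac{\beta}{2000}$.

\end{document}
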